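\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbb I}
\newcommand{\wt}{\widetilde}
\begin{document}

\title{Dissipation Alone Bounds Apparent Second-Law Violations in Finite Quantum Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production $\sigma$ of a quantum trajectory generally obeys no detailed fluctuation theorem. The known floor on the frequency of records with $\sigma<0$ therefore decays as $e^{-\Sigma-\Sigma^\ast}$, where $\Sigma=\langle\sigma\rangle$ and $\Sigma^\ast$ is a forward--backward asymmetry that can be extensive or infinite. We remove $\Sigma^\ast$. In every stationary collision model, at arbitrary coupling and after any number $N$ of collisions, the tie-corrected frequency is at least $e^{-\Sigma}$ divided by an explicit polynomial in $N$. The polynomial depends only on the dimensions and the ancilla bandwidth, no mixing assumption is needed, and the exponent is optimal. At any finite resolution in $\sigma$, the bound depends on $N$ only through $\Sigma$. We also replace the known ceiling on the frequency by one that involves $\Sigma^\ast$ alone, and we prove that collision models approach it.
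\end{abstract}
\maketitle

\paragraph{Introduction.---}
The second law constrains the mean $\Sigma$ of the entropy production, but a single measurement record can have $\sigma<0$. The frequency of such apparent violations, with ties counted at half weight, is
\[
 \Pi_\sigma=\Prob(\sigma<0)+\tfrac12\Prob(\sigma=0).
\]
When $\sigma$ obeys a detailed fluctuation theorem (DFT), Merhav and Kafri showed that violations cannot become rarer than about $e^{-\Sigma}$ \cite{MK}. The sharp form of this statement is $\Pi_\sigma\ge L(\Sigma)$ \cite{Salazar21}, where
\begin{equation}
 L(x)=\frac12\left[1-\frac{x}{g(x)}\right]=\frac1{1+e^{g(x)}}\le e^{-x}
 \label{eq:L}
\end{equation}
and $g$ inverts $a\mapsto a\tanh(a/2)$. For large $x$, $L(x)\sim e^{-x}$.

Quantum trajectories usually lack that symmetry. Let $P$ and $\wt P$ be the laws of the forward and backward experiments, and let $\gamma'$ be the reverse of the record $\gamma$, so that $\sigma=\ln[P(\gamma)/\wt P(\gamma')]$. Vu, Honma, and Saito introduced the asymmetry $\sigma^\ast=\ln[P(\gamma)/\wt P(\gamma)]$, with mean $\Sigma^\ast$, and showed that $\Omega=\sigma+\sigma^\ast$ equals $\ln[P(\gamma)/P(\gamma')]$ \cite{VHS}. From this identity Salazar derived \cite{Salazar26}
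\begin{equation}
 L(\Sigma+\Sigma^\ast)\le\Pi_\sigma\le1-L(\Sigma+\Sigma^\ast).
 \label{eq:old}
\end{equation}
The asymmetry can greatly weaken this floor. It can grow linearly in time at an arbitrarily large rate, and it is infinite as soon as one possible record has an impossible reverse. Reference~\cite{Salazar26} shows that the fluctuation identities give no floor in terms of $\Sigma$ alone unless the protocol is further constrained. It also leaves open whether the upper branch is physically sharp.

\emph{First main result.---}
The collision protocol of Refs.~\cite{VHS,Salazar26} already contains the constraints needed for a floor without $\Sigma^\ast$. A $d$-dimensional system, prepared in a stationary state with eigenvalues $r_n$, collides with $N$ fresh ancillas of dimension $d_E$ and populations $q_\nu>0$. Let $b=\ln(q_{\max}/q_{\min})$, which is the ancilla bandwidth in units of $k_BT$. Let $D$ count the distinct values of $r_nq_{\nu_1}\cdots q_{\nu_N}$, so that $D\le d(N+1)^{d_E-1}$. Define
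\begin{equation}
 F(\Sigma)=\frac{e^{-\Sigma}}{C\,(\Sigma+bd+2)^3},\qquad C=256\,e^3d^4e^{6bd}.
 \label{eq:F}
\end{equation}
We prove that, for every collision unitary, every $N$, and every $\delta>0$,
\begin{align}
 2\Pi_\sigma\ge\Prob(\sigma\le0)&\ge F(\Sigma)/D^3,
 \label{eq:main}\\
 \Prob(\sigma<\delta)&\ge(1-e^{-\delta})^3F(\Sigma).
 \label{eq:res}
\end{align}
Since $\Sigma\le bN$, Eq.~\eqref{eq:main} exceeds the floor in Eq.~\eqref{eq:old} by at least $e^{\Sigma^\ast}$ divided by a polynomial in $N$. It remains positive when $\Sigma^\ast=\infty$. The coefficient of $\Sigma$ in the exponent cannot be lowered.

\emph{Second main result.---}
In the ceiling it is $\Sigma$ that can be dropped:
\begin{equation}
 \Pi_\sigma\le1-L(\Sigma^\ast).
 \label{eq:ceiling}
\end{equation}
This is strictly stronger than the upper branch of Eq.~\eqref{eq:old} whenever $\Sigma>0$ and $\Sigma^\ast<\infty$. It is optimal: for each finite pair $(\Sigma,\Sigma^\ast)$ there are collision models whose means tend to that pair and whose frequency tends to $1-L(\Sigma^\ast)$.

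\paragraph{Formalism.---}
Let $U$ be the collision unitary and $K_{\mu\nu}=\langle\mu|U|\nu\rangle$. The state $\rho=\sum_nr_n|n\rangle\langle n|$ is a fixed point of $\mathcal E(\rho)=\sum_{\mu\nu}q_\nu K_{\mu\nu}\rho K_{\mu\nu}^\dagger$. The system is measured in the basis $|n\rangle$ at the two endpoints only, and each ancilla is measured before and after its collision.

A \emph{word} $v$ of length $k$ is a sequence of ancilla transitions $\nu_i\to\mu_i$. We write
\[
 K_v=K_{\mu_k\nu_k}\cdots K_{\mu_1\nu_1},\quad
 q(v)=\prod_iq_{\nu_i},\quad \wt q(v)=\prod_iq_{\mu_i},\quad
 S(v)=\ln\frac{q(v)}{\wt q(v)}.
\]
The entropy flow $S$ is additive along a word, and each letter contributes at most $b$ in modulus. In a concatenation $uw$ the word $u$ comes first, so $K_{uw}=K_wK_u$. Unitarity gives two completeness relations,
\begin{equation}
 \sum_{\mu_1,\ldots,\mu_k}K_v^\dagger K_v=\id,\qquad
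 \sum_{\nu_1,\ldots,\nu_k}K_vK_v^\dagger=\id.
 \label{eq:complete}
\end{equation}
For a record $\gamma=(n,v,m)$, put $Q(\gamma)=\wt P(\gamma')$. Then \cite{VHS}
\begin{equation}
 P(\gamma)=r_nq(v)|\langle m|K_v|n\rangle|^2,\qquad
 Q(\gamma)=r_m\wt q(v)|\langle m|K_v|n\rangle|^2,
\end{equation}
and $\sigma=\ln(r_n/r_m)+S(v)$. Both laws are normalized. By stationarity, a window of $k$ collisions has $\langle\sigma\rangle=\langle S\rangle=k\Sigma/N$.

To a set $\mathcal A$ of words of equal length we attach the positive operators
\[
 E[\mathcal A]=\sum_{v\in\mathcal A}q(v)K_v^\dagger K_v,\qquad
 \wt E[\mathcal A]=\sum_{v\in\mathcal A}\wt q(v)K_vK_v^\dagger .
\]
They satisfy $P(\mathcal A)=\tr\rho E[\mathcal A]$ and $Q(\mathcal A)=\tr\rho\wt E[\mathcal A]$. A subscript gives the word length when it differs from $N$.

The idea of the proof is to assemble a violating record from two parts. The first follows the backward law until it has extracted an entropy of about $\Sigma$, at a probability cost of about $e^{-\Sigma}$. The second dissipates at most about $\Sigma$. This can fail if the states left by the first part are nearly orthogonal to those that favor the second. In that case unitarity makes the weakly dissipating records balance among themselves, which again forces violations.

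We treat Eqs.~\eqref{eq:main} and \eqref{eq:res} together by setting
\[
 (\mathcal N,\Lambda)=(\{\sigma\le0\},\,D)\quad\text{or}\quad
 (\mathcal N,\Lambda)=\bigl(\{\sigma<\delta\},\,(1-e^{-\delta})^{-1}\bigr).
\]
With $\xi=P(\mathcal N)$, the claim is $\xi\ge F(\Sigma)/\Lambda^3$.

\emph{Step 1: Stationary populations.---}
Order the eigenvalues as $r_1\ge\cdots\ge r_d$ and fix $k<d$. The matrix $|\langle m|K_{\mu\nu}|n\rangle|^2$, indexed by $(m,\mu)$ and $(n,\nu)$, is doubly stochastic. Its entries with $n\le k<m$ and those with $m\le k<n$ therefore have the same sum $T_k$. Stationarity equates the same two sums after weighting by $r_nq_\nu$, so
\[
 r_kq_{\min}T_k\le r_{k+1}q_{\max}T_k .
\]
If $r_k>e^br_{k+1}$, then $T_k=0$ and every $K_{\mu\nu}$ is block diagonal across this cut.

Cut at all such $k$ and discard blocks of zero weight. The experiment becomes a mixture of stationary collision models, one per block, with $\sigma$ unchanged on each record. Since $F$ is convex, it suffices to prove the claim in each block, using $d$ and $D$ as upper bounds on its dimension and number of levels. With $\ell=b(d-1)$, we may thus assume
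\begin{equation}
 r_{\max}/r_{\min}\le e^\ell,\qquad r_{\min}\ge e^{-\ell}/d,\qquad |\sigma-S|\le\ell .
 \label{eq:cond}
\end{equation}

\emph{Step 2: The running maximum.---}
Let $S_k$ be the flow in the first $k$ collisions and $M=\max_{0\le k\le N}S_k$. For $t\ge0$, the event $M-S_N>t$ means that some final segment has flow below $-t$. Classify these records by the shortest such segment $w$.

The probability of ending with $w$ is $P(w)$ under the forward law, by stationarity. Under the backward law it is $Q(w)$, by Eq.~\eqref{eq:complete}. Since $P(w)\le e^{\ell+S(w)}Q(w)$, summing over the disjoint classes gives $P(M-S_N>t)\le e^{\ell-t}$. Hence $\langle M\rangle\le\Sigma+\ell+1$. Set
\begin{equation}
 y=\Sigma+\ell+1,\qquad p=\frac1{y+1},\qquad x=y+\ln(4d\Lambda),\qquad a=x+2\ell+1 .
\end{equation}
As $M\ge0$ and $x\ge y+1$, Markov's inequality gives the first of the bounds
\begin{equation}
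 P(M\le x)\ge p,\qquad Q(M>x)\le de^{-x}.
 \label{eq:max}
\end{equation}
For the second, classify records by the shortest initial segment $u$ with $S(u)>x$. Using $K_uK_u^\dagger\le(\tr K_u^\dagger K_u)\id$ and summing over continuations, we find that the $Q$-probability of starting with $u$ is at most
\[
 \wt q(u)\tr K_u^\dagger K_u\le e^{-x}q(u)\tr K_u^\dagger K_u .
\]
The sum of the right side over $u$ is $e^{-x}\tr E[M>x]\le de^{-x}$.

\emph{Step 3: Joining backward and forward segments.---}
Define $G=E[M\le x]$ and $H=\wt E[S_N<-a]$. We show that
\begin{equation}
 \tr GH\le16\,d^2e^{x+5\ell+b+2}\,\xi/p .
 \label{eq:splice}
\end{equation}

First consider a window of $j$ collisions. The function $\sigma e^\sigma-e^\sigma+1$ is nonnegative and exceeds $1/4$ for $|\sigma|>1$. Its $Q$-average is $j\Sigma/N$, so $Q(|\sigma|>1)\le4j\Sigma/N$. Equation~\eqref{eq:cond} then bounds the norm of $\wt E_j[|S|>\ell+1]$ by $4de^\ell j\Sigma/N$. Therefore
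\begin{equation}
 \wt E_j[|S|\le\ell+1]\ge\tfrac12\id\qquad\text{for }0\le j\le j_\ast=\frac{N}{8de^\ell\Sigma},
 \label{eq:short}
\end{equation}
with $j_\ast=\infty$ if $\Sigma=0$.

Let the grid $\mathcal G$ consist of $N$ and the positive multiples of $\lfloor j_\ast\rfloor+1$ below $N$. Every length in $\{1,\ldots,N\}$ can be raised to a grid value by adding at most $j_\ast$, and
\[
 |\mathcal G|\le8de^\ell\Sigma+1\le8de^\ell/p .
\]
For $k\in\mathcal G$, let $\mathcal Z_k$ be the set of words $z$ of length $k$ with
\[
 -a-b-\ell-1\le S(z)<-a+\ell+1 .
\]

Each word counted in $H$ has a shortest final segment $w$ with $S(w)<-a$, and this segment has $S(w)\ge-a-b$. Summing over the earlier letters gives $H\le\sum_w\wt q(w)K_wK_w^\dagger$.

Now prefix each $w$ with all words $u$ that bring its length to the nearest grid value $k\ge|w|$ and satisfy $|S(u)|\le\ell+1$. The words $uw$ belong to $\mathcal Z_k$. They are all distinct, because $w$ can be recovered as the shortest final segment with flow below $-a$. By Eq.~\eqref{eq:short},
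\[
 \sum_u\wt q(uw)K_{uw}K_{uw}^\dagger\ge\tfrac12\wt q(w)K_wK_w^\dagger .
\]
It follows that
\begin{equation}
 H\le2\sum_{k\in\mathcal G}\wt E_k[\mathcal Z_k].
 \label{eq:H}
\end{equation}

Fix $k\in\mathcal G$. Take a record that begins with $z\in\mathcal Z_k$ and has flow at most $x$ in its remaining $N-k$ collisions. It satisfies $\sigma<-a+2\ell+1+x=0$, so it lies in $\mathcal N$. Moreover $E_{N-k}[S\le x]\ge G$, because $M\le x$ implies $S_{N-k}\le x$. Thus
\begin{equation}
 \xi\ge\sum_{z\in\mathcal Z_k}q(z)\tr(GK_z\rho K_z^\dagger)
 \ge r_{\min}e^{-a-b-\ell-1}\tr\bigl(G\wt E_k[\mathcal Z_k]\bigr).
\end{equation}
Summing over $k$ and using Eqs.~\eqref{eq:cond} and \eqref{eq:H} proves Eq.~\eqref{eq:splice}. The system is never measured at the junction, so all coherences are retained.

\emph{Step 4: Balance of weakly dissipating records.---}
Let $\mathcal C=\{M\le x,\ S_N\ge-a\}$ and $\eta=de^{-x}+\sqrt{d\tr GH}$. We show that
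\begin{equation}
 P(\mathcal C)\le\Lambda\,[\,Q(\mathcal C\cap\mathcal N)+\eta\,].
 \label{eq:balance}
\end{equation}

For each value $\lambda$ of a product of $N$ ancilla populations, let $W_\lambda$ be the total probability of the ancilla strings with that value. Equation~\eqref{eq:complete} gives $E[q=\lambda]=\wt E[\wt q=\lambda]=W_\lambda\id$. Define
\begin{align*}
 A_\lambda&=E[\mathcal C,\ q=\lambda],& B_\lambda&=\wt E[\mathcal C,\ \wt q=\lambda],\\
 H_\lambda&=\wt E[S_N<-a,\ \wt q=\lambda],& R_\lambda&=\wt E[M>x,\ \wt q=\lambda].
\end{align*}
Each of these operators is at most $W_\lambda\id$, and $B_\lambda+H_\lambda+R_\lambda\ge W_\lambda\id$.

For positive $A$ and $B$, one has $\|A+B\|\le\max(\|A\|,\|B\|)+\|A^{1/2}B^{1/2}\|$ \cite{Kittaneh}. To see this, write $A+B=YY^\dagger$ with the row $Y=(A^{1/2},B^{1/2})$, and split $Y^\dagger Y$ into its diagonal and off-diagonal blocks. Apply the inequality to $A_\lambda$ and $H_\lambda$, and put $\epsilon_\lambda=\|A_\lambda^{1/2}H_\lambda^{1/2}\|_1$. This yields
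\begin{equation}
 A_\lambda\le(W_\lambda+\epsilon_\lambda)\id-H_\lambda\le B_\lambda+R_\lambda+\epsilon_\lambda\id .
 \label{eq:op}
\end{equation}
The fidelity $\|A^{1/2}B^{1/2}\|_1$ is superadditive in the pair $(A,B)$, and hence monotone in each argument \cite{Watrous}. Since $\sum_\lambda A_\lambda\le G$ and $\sum_\lambda H_\lambda=H$,
\begin{equation}
 \sum_\lambda\epsilon_\lambda\le\|G^{1/2}H^{1/2}\|_1\le\sqrt{d\tr GH}.
 \label{eq:fid}
\end{equation}

Give each record the initial weight $\alpha=r_nq(v)$ and the final weight $\wt\alpha=r_m\wt q(v)$, so that $\sigma=\ln(\alpha/\wt\alpha)$. Take the $n$th diagonal element of Eq.~\eqref{eq:op}, multiply by $r_n$, and sum over all $(n,\lambda)$ with $r_n\lambda\ge t$. With Eqs.~\eqref{eq:max} and \eqref{eq:fid}, we obtain for every $t$
\begin{equation}
 P(\mathcal C,\ \alpha\ge t)\le Q(\mathcal C,\ \wt\alpha\ge t)+\eta .
 \label{eq:cut}
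\end{equation}

List the possible weights as $t_1>t_2>\cdots$, of which there are at most $D$. Put $P_j=P(\mathcal C,\alpha\ge t_j)$ and $P_0=0$. A record with $\sigma>0$ and $\wt\alpha\ge t_j$ has $\alpha>t_j$ and $Q(\gamma)\le P(\gamma)$. Equation~\eqref{eq:cut} therefore implies
\[
 P_j\le P_{j-1}+Q(\mathcal C,\sigma\le0)+\eta .
\]
Iterating proves Eq.~\eqref{eq:balance} for $\Lambda=D$. For the other choice of $\Lambda$, take $t=0$ in Eq.~\eqref{eq:cut} and use $Q(\mathcal C,\sigma\ge\delta)\le e^{-\delta}P(\mathcal C)$.

\emph{Step 5: The floor.---}
Records with $S_N<-a$ lie in $\mathcal N$, so $P(\mathcal C)\ge p-\xi$. On $\mathcal C$ we have $\sigma\ge-a-\ell$, so $Q(\mathcal C\cap\mathcal N)\le e^{x+3\ell+1}\xi$. The choice of $x$ gives $\Lambda de^{-x}=e^{-y}/4\le p/4$. Inserting these estimates and Eq.~\eqref{eq:splice} into Eq.~\eqref{eq:balance}, we find
\begin{equation}
 \frac{3p}4\le2\Lambda e^{x+3\ell+1}\xi+\sqrt Z\le\frac Z8+\sqrt Z,\qquad
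 Z=\frac{16\,d^3\Lambda^2e^{x+5\ell+b+2}\,\xi}{p}.
\end{equation}
Because $p\le1$, this is impossible if $Z<p^2/4$. Hence $Z\ge p^2/4$. Substituting $e^x=4d\Lambda e^{\Sigma+\ell+1}$ gives
\begin{equation}
 \xi\ge\frac{e^{-\Sigma}}{256\,e^3d^4e^{6\ell+b}\,\Lambda^3\,(\Sigma+\ell+2)^3}\ge\frac{F(\Sigma)}{\Lambda^3}.
\end{equation}
This proves Eqs.~\eqref{eq:main} and \eqref{eq:res}.

\emph{The ceiling.---}
Let $f(\gamma)$ equal $1$, $1/2$, or $0$ as $\sigma(\gamma)$ is negative, zero, or positive. Since $\sigma$ is odd under reversal, $f(\gamma')=1-f(\gamma)$ and $\wt P(\gamma)=e^{\sigma(\gamma)}P(\gamma')$. The exponential is at most one wherever $f\ne0$, so
\begin{equation}
 \sum_\gamma f(\gamma)\wt P(\gamma)\le\sum_\gamma f(\gamma)P(\gamma')=1-\Pi_\sigma .
\end{equation}
The randomized test $f$ thus accepts with probability $\Pi_\sigma$ under $P$ and at most $1-\Pi_\sigma$ under $\wt P$. If $\Pi_\sigma>1/2$, data processing for $\Sigma^\ast=D_{\rm KL}(P\Vert\wt P)$ gives
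\begin{equation}
 \Sigma^\ast\ge(2\Pi_\sigma-1)\ln\frac{\Pi_\sigma}{1-\Pi_\sigma}.
 \label{eq:witness}
\end{equation}
This says $\ln[\Pi_\sigma/(1-\Pi_\sigma)]\le g(\Sigma^\ast)$, which is Eq.~\eqref{eq:ceiling}. If $\Pi_\sigma\le1/2$, Eq.~\eqref{eq:ceiling} holds because $L\le1/2$.

Equation~\eqref{eq:witness} also strengthens the asymmetry witness of Ref.~\cite{Salazar26} when $\Pi_\sigma>1/2$. There $\Sigma$ has to be measured and subtracted from the right side.

\paragraph{Applications.---}
\emph{Commensurate ancillas and continuous monitoring.---}
Suppose that all ancilla energy differences are integer multiples of one quantum, so that $S\in s_0\mathbb Z$. The driven qubit of Ref.~\cite{Salazar26} is an example. Then $\sigma$ lies in the discrete set $\{\ln(r_n/r_m)\}+s_0\mathbb Z$. Its smallest positive element $\delta_0$ does not depend on $N$, and Eq.~\eqref{eq:res} gives
\begin{equation}
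 \Pi_\sigma\ge\tfrac12(1-e^{-\delta_0})^3F(\Sigma)\qquad\text{for all }N .
\end{equation}

Equation~\eqref{eq:res} also survives the limit of many weak collisions. Suppose that $d$ and $b$ are fixed, the law of $\sigma$ converges weakly, and the means converge to $\Sigma$. Since $\{\sigma\le\delta\}$ is closed, the limiting law satisfies $\Prob(\sigma\le\delta)\ge(1-e^{-\delta})^3F(\Sigma)$.

\emph{Long-time decay.---}
Write $\dot\Sigma=\Sigma/N$, $\dot\Sigma^\ast=\limsup\Sigma^\ast/N$, and $I=\limsup(-N^{-1}\ln\Pi_\sigma)$. Equation~\eqref{eq:old} gives $I\le\dot\Sigma+\dot\Sigma^\ast$, whereas Eq.~\eqref{eq:main} gives $I\le\dot\Sigma$ for every model. If the stationary state is unique and $\dot\Sigma>0$, we have in addition
\begin{equation}
 I\le\min\Bigl\{\dot\Sigma,\ \tfrac12(\dot\Sigma+\dot\Sigma^\ast)\Bigr\}.
 \label{eq:rate}
\end{equation}
When it is finite, the exponent in Eq.~\eqref{eq:old} is then too large by at least a factor of two, even if $\Sigma^\ast=0$.

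To prove the second bound, restrict to the support of $\rho$, which is invariant by Step 1. Uniqueness makes the sequence of ancilla outcomes ergodic \cite[Theorem 1.1]{BJPP}, so $S_k/k\to\dot\Sigma$ in probability. Fix $0<\varepsilon<1/4$ and let $k=\lceil(\frac12+\varepsilon)N\rceil$.

The event $S_k\ge(1-\varepsilon)k\dot\Sigma$ has probability tending to one. Data processing for the $k$-collision mean $\langle\Omega\rangle_k$, applied to this event and its reverse, gives
\[
 P\bigl(S_k\le-(1-\varepsilon)k\dot\Sigma\bigr)\ge\exp\{-[1+o(1)](\langle\Omega\rangle_k+\ln2)\}.
\]
The remaining collisions have flow at most $(1+\varepsilon)(N-k)\dot\Sigma$ with probability tending to one. This holds uniformly in the intermediate state, since every state is bounded by $\rho/r_{\min}$. The total flow is then at most $-\varepsilon N\dot\Sigma$, so $\sigma<0$ for large $N$. Thus $I\le(\frac12+\varepsilon)(\dot\Sigma+\dot\Sigma^\ast)$, and we let $\varepsilon\to0$.

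\emph{Cyclic ladder.---}
The next two models have $d=1$; an idle system can be appended without changing their statistics. Take ancilla levels $\nu=0,\ldots,k$ with $q_\nu\propto e^{-s\nu}$, and let $U=X$ be the cyclic shift $\nu\mapsto\nu+1$. A collision produces entropy $s$, except that with probability $q_k\le e^{-ks}$ it produces $-ks$. Hence $\Sigma=Ns[1-(k+1)q_k]\le Ns$.

The event $\sigma\le0$ requires at least $N/(k+1)$ negative steps. For $s>2\ln2$, a union bound gives
\begin{equation}
 \Prob(\sigma\le0)\le2^Ne^{-Nsk/(k+1)}
 \le\exp\left[-\Sigma\left(\frac k{k+1}-\frac{\ln2}s\right)\right].
\end{equation}
Taking $k$ and $s$ large shows that $e^{-\Sigma}$ in Eq.~\eqref{eq:main} cannot be replaced by $e^{-\theta\Sigma}$ for any $\theta<1$. This is so even with an arbitrary model-dependent subexponential prefactor. For $k=1$ we have $\Sigma^\ast=0$, and large $s$ shows that the factor $1/2$ in Eq.~\eqref{eq:rate} is optimal as well.

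For $k\ge2$ the ladder has $\Sigma^\ast=\infty$, so Eq.~\eqref{eq:old} gives no information. A finite asymmetry results from $U=X(\id+z|u\rangle\langle u|)$, where $|u\rangle$ is the uniform superposition, $|1+z|=1$, and $z\ne0$. Each transition off the cycle now has probability $t=|z|^2/(k+1)^2$, and
\[
 \Sigma^\ast=N[1-(k+1)t]\ln\frac{1-kt}{t}.
\]
As $t\to0$ the decay rate of the earlier floor diverges, while that of Eq.~\eqref{eq:main} stays below $b$.

The ladder also shows why the prefactor must depend on the device. With $U=X$, $N=1$, and $s=b/k$, we have $\Pi_\sigma=q_k\le1/(k+1)$ and $\Sigma\le b/k$. At fixed $d$ and $b$, the frequency therefore vanishes as the number of levels grows.

\emph{Biased ring.---}
We now approach the ceiling with a single collision. Fix finite target values $\Sigma,\Sigma^\ast\ge0$ and let $p_\pm=1/(1+e^{\mp g(\Sigma^\ast)})$. The ancilla is a ring of $k\ge3$ sites with shift $X$, tensored with an internal space of dimension $c$.

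We use Kahane's theorem \cite{Kahane}: there are polynomials $\sum_{j=0}^{m-1}z_j\zeta^j$ with $|z_j|=1$ whose modulus is $[1+o(1)]\sqrt m$ uniformly on $|\zeta|=1$ as $m\to\infty$. Split $\{0,\ldots,c-1\}$ into two intervals $J_\pm$ with $|J_\pm|/c\to p_\pm$, and place such coefficients on each. With $|\phi_j\rangle$ the Fourier basis of the internal space, set
\begin{equation}
 V_\pm=\sum_{j\in J_\pm}z_j|\phi_j\rangle\langle\phi_j|,\qquad
 U=X\otimes V_++X^{-1}\otimes V_- .
\end{equation}
The operator $U$ is unitary. In the measured basis, every entry of $V_\pm$ has squared modulus $[1+o(1)]p_\pm/c$ as $c\to\infty$. Steps in the two directions therefore have probabilities tending to $p_\pm$ and carry $\sigma^\ast=\pm g(\Sigma^\ast)+o(1)$. It follows that $\langle\sigma^\ast\rangle\to(p_+-p_-)g(\Sigma^\ast)=\Sigma^\ast$.

Give the levels on site $i=0,\ldots,k-1$ populations proportional to $e^{i/k^2}$. Every step $i\to i+1$, apart from the one that closes the ring, has $\sigma<0$, and always $|\sigma|\le1/k$. As $k,c\to\infty$,
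\[
 \langle\sigma\rangle\to0,\qquad \Pi_\sigma\to p_+=1-L(\Sigma^\ast).
\]
To reach $\Sigma>0$, add two ancilla levels that $U$ swaps, with populations $\varepsilon$ and $\varepsilon e^{-\Sigma/\varepsilon}$, and rescale the other populations. These levels have $\sigma^\ast=0$. As $\varepsilon\to0$ their probability vanishes, while their contribution to $\langle\sigma\rangle$ tends to $\Sigma$. This proves that Eq.~\eqref{eq:ceiling} is optimal at every pair $(\Sigma,\Sigma^\ast)$.

\paragraph{Discussion.---}
Our floor is consistent with the counterexample of Ref.~\cite{Salazar26}, which concerns abstract path laws constrained only by fluctuation identities. The proof uses three further properties of the protocol: stationarity, a finite system dimension, and unitary collisions with ancillas of bounded bandwidth.

The closest earlier finite-time floors are those of Refs.~\cite{MK,Salazar21,Salazar26}, all of which rest on a DFT for $\sigma$ or $\Omega$. Large-deviation theory describes repeated quantum measurements as $N\to\infty$ under irreducibility or decoupling assumptions \cite{BJPP,HG,BB}. For a fixed model of that kind, rate bounds such as Eq.~\eqref{eq:rate} can also be approached through convexity of the rate function. The new content of Eqs.~\eqref{eq:main} and \eqref{eq:res} is that they hold at finite $N$ and uniformly in $U$, including metastable, periodic, and reducible dynamics. Finite-time concentration inequalities \cite{GGG} bound tail probabilities from above and are complementary.

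Two ingredients have direct precedents. The ratio $e^b$ in Step 1 is the one that limits cooling by a finite machine \cite{Clivaz}. The first-passage estimates in Step 2 adapt the martingale argument behind the infimum law for entropy production \cite{NRJ}.

The constant $C$ is large and has not been optimized. For a few collisions with modest asymmetry, Eq.~\eqref{eq:old} remains the better floor. Equation~\eqref{eq:main} is guaranteed to overtake it once $\Sigma^\ast>\ln[2CD^3(\Sigma+bd+2)^3]$, a threshold of order $\ln N$. We have not determined whether $D^3$ can be replaced by a constant depending only on $d$, $d_E$, and $b$.

\paragraph{Conclusion.---}
Every stationary collision model satisfies
\begin{equation}
 \max\left\{L(\Sigma+\Sigma^\ast),\ \frac{F(\Sigma)}{2D^3}\right\}\le\Pi_\sigma\le1-L(\Sigma^\ast).
\end{equation}
Dissipation and dynamical asymmetry thus play different roles. In a finite device, the dissipation alone limits how fast apparent violations can disappear, however asymmetric the dynamics. The asymmetry alone limits how far their frequency can rise above one half.

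\end{document}
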